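\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sat}{sat}
\newcommand{\C}{\mathcal{C}}

\title{Saturation Games for Sparse Families of Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ be a family of cycles. In the $\C$-saturation game, two players take turns adding edges on $n$ vertices, keeping the graph $\C$-free, until no move remains. One maximizes and the other minimizes the final number of edges, and $\sat_g(n,\C)$ is the result of optimal play.

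Suppose that the lengths in $\C$ form an infinite sequence $k=\ell_1<\ell_2<\cdots$ with $\ell_{i+1}\le (k-2)(\ell_i-3)+3$. We prove that $\sat_g(n,\C)\le\frac12(k-1)(n-1)$ for every odd $k\ge5$ and every even $k\ge10$. For $k>5$ this removes the hypothesis $C_{k+1}\in\C$ from a theorem of English, Masa\v{r}\'ik, McCourt, Meger, Ross, and Spiro, and it answers one of their questions. We also obtain a linear bound for every infinite family with bounded gaps that does not contain $C_3$.
\end{abstract}

\section{Introduction}

Let $\C$ be a family of cycles. A graph is \emph{$\C$-saturated} if it contains no member of $\C$ and is edge-maximal with this property. In the \emph{$\C$-saturation game}, Max and Mini start from $n$ isolated vertices and add edges in turn, with Max first. A move is \emph{legal} if it creates no member of $\C$, and play stops at a $\C$-saturated graph. Max wants this graph to have many edges and Mini wants it to have few. Its number of edges under optimal play is the \emph{game saturation number} $\sat_g(n,\C)$.

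F\"uredi, Reimer, and Seress \cite{FRS} introduced the game for $\C=\{C_3\}$, and even there the order of magnitude is unknown. The best bounds are $\Omega(n\log^2n/\log\log n)$, due to Pra{\l}at and Verstra\"ete \cite{PV}, and $(\frac{26}{121}+o(1))n^2$, due to Bir\'o, Horn, and Wildstrom \cite{BHW}. Carraher, Kinnersley, Reiniger, and West \cite{CKRW} found the value $\lfloor n^2/4\rfloor$ when all odd cycles are forbidden. Spiro \cite{S} proved a quadratic lower bound for every family of odd cycles containing $C_3$ and $C_5$.

We are interested in families with $\sat_g(n,\C)=O(n)$. For some families this holds however the game is played, as in the following theorem of Erd\H{o}s and Gallai.

\begin{theorem}[\cite{EG}]\label{thm:EG}
For $k\ge3$, an $n$-vertex graph with no cycle of length at least $k$ has at most $\frac12(k-1)(n-1)$ edges.
\end{theorem}

By work of Liu and Montgomery \cite{LM}, the extremal number is also linear whenever $\C$ contains an infinite sequence of even cycles whose lengths grow at most exponentially. For families of odd cycles the extremal number is quadratic, so a linear bound has to come from Mini's strategy. Write $\C^o_{\ge k}$ for the family of odd cycles of length at least $k$. Spiro \cite{S} showed that $\sat_g(n,\C^o_{\ge5})\le2n-2$. English, Masa\v{r}\'ik, McCourt, Meger, Ross, and Spiro \cite{E} extended this in two directions, which we state using the following terminology.

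\begin{definition}\label{def:dense}
Let $k\ge5$. A family of cycles $\C$ is \emph{weakly $k$-dense} if its shortest member is $C_k$ and, for every $s\ge3$, it has a member $C_\ell$ with
\[s+2\le\ell\le(k-2)(s-2)+3.\]
Equivalently, its lengths form an infinite sequence $k=\ell_1<\ell_2<\cdots$ with $\ell_{i+1}\le(k-2)(\ell_i-3)+3$. It is \emph{$k$-dense} if in addition $k=5$ or $C_{k+1}\in\C$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.3 and 1.6]{E}}]\label{thm:old}
Let $\C$ be a family of cycles.
\begin{enumerate}
\item[(a)] If $C_3\notin\C$, $k\ge3$, and $\C$ contains $C_\ell$ or $C_{\ell+1}$ for every $\ell\ge k$, then $\sat_g(n,\C)\le\frac12(3k-1)(n-1)$.
\item[(b)] If $\C$ is $k$-dense, then $\sat_g(n,\C)\le\frac12(k-1)(n-1)+1$.
\end{enumerate}
\end{theorem}

Part (b) allows exponentially large gaps, but it applies to a family of odd cycles only when $k=5$. Its authors asked whether the requirement $C_{k+1}\in\C$ can be dropped for odd $k$ \cite[Problem 4.1]{E}. They expected their method to reach $k=7$ and perhaps $k=9$, but no further.

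\subsection{Our Results}

We begin by extending Theorem~\ref{thm:old}(a) to arbitrary bounded gaps.

\begin{theorem}\label{thm:gaps}
Let $g\ge2$, and let $\C$ be a family of cycles with $C_3\notin\C$. If $\C$ contains one of $C_\ell,\dots,C_{\ell+g-1}$ for every $\ell\ge3$, then $\sat_g(n,\C)\le(g+2)(n-1)$.
\end{theorem}

Taking $g=k-1$ lowers the bound in Theorem~\ref{thm:old}(a) to $(k+1)(n-1)$. Our main result answers the question above for every odd $k$, with no loss in the gap condition. It also covers all but two even values of $k$.

\begin{theorem}\label{thm:main}
Let $k\ge5$ and let $\C$ be weakly $k$-dense. If $k\in\{6,8\}$, assume also that $C_{k+1}\in\C$. Then either player can ensure that no cycle of length at least $k$ ever appears. Consequently
\[\sat_g(n,\C)\le\tfrac12(k-1)(n-1).\]
\end{theorem}

\begin{corollary}
Let $k\ge5$ be odd. The bound $\sat_g(n,\C)\le\frac12(k-1)(n-1)$ holds for $\C=\C^o_{\ge k}$ and for the family of odd cycles $\C=\{C_{(k-3)(k-2)^r+3}:r\ge0\}$.
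\end{corollary}

For example, $\sat_g(n,\{C_7,C_{23},C_{103},C_{503},\dots\})\le3n-3$, while Theorem~\ref{thm:old} gives no bound for this family. Our theorems hold whichever player moves first.

We prove Theorem~\ref{thm:gaps} in Section~\ref{sec:gaps} and Theorem~\ref{thm:main} in Section~\ref{sec:dense}. There we also show that the gap condition is nearly the weakest one under which long cycles can be prevented. Section~\ref{sec:con} lists what remains open.

\subsection{Preliminaries}

A \emph{$j$-path} is a path with $j$ vertices, while the \emph{length} of a path is its number of edges. We write $[a,b]$ for an interval of integers. A \emph{block} is a bridge or a maximal $2$-connected subgraph. The following observation is essentially \cite[Lemma 3.5]{E}.

\begin{lemma}\label{lem:fan}
Let $r$ be adjacent to every vertex of a path $v_1\dots v_m$ and to a vertex $w\ne v_1$. These vertices span $v_1$--$r$ paths of all lengths in $[1,m]$ and $v_1$--$w$ paths of all lengths in $[2,m]$.
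\end{lemma}

\begin{proof}
Use the paths $v_1\dots v_ar$, extended by $w$ if $w$ is not one of the $v_i$. If $w=v_i$, use the paths $v_1\dots v_a\,r\,v_bv_{b-1}\dots v_i$ with $a<i\le b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gaps}}\label{sec:gaps}

We combine two known results. The first is the opening claim in the proof of \cite[Theorem 1.3]{E}, whose argument uses only that $C_3\notin\C$. The second is due to Gao, Huo, Liu, and Ma.

\begin{lemma}[\cite{E}]\label{lem:tri}
If $C_3\notin\C$, then either player can ensure that each block of the final graph is a bridge or contains a triangle.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.2]{GHLM}}]\label{thm:adm}
In a $2$-connected graph of minimum degree at least $d+1$, any two distinct vertices are joined by $d$ paths whose lengths form an arithmetic progression with difference $1$ or $2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
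Mini plays as in Lemma~\ref{lem:tri}. Since $\sum_B(|B|-1)\le n-1$ over the blocks $B$ of the final graph, it suffices to show that $e(B)\le(g+2)(|B|-1)$ for each of them.

Suppose that $B$ violates this, and let $T$ be a triangle in $B$. Then $B-T$ has more than $(g-1)(|B|-1)$ edges. Take a minimal nonempty subgraph $H$ of $B-T$ with $e(H)>(g-1)(|H|-1)$. By minimality, $H$ is $2$-connected and has minimum degree at least $g$.

Menger's theorem gives two disjoint paths from $T$ to $H$ that meet $T\cup H$ only at their ends. Their ends in $T$ are joined inside $T$ by paths of lengths $1$ and $2$. Their ends in $H$ are joined by the $g-1$ paths of Theorem~\ref{thm:adm}. We obtain cycles of $g$ consecutive lengths, one of which is forbidden.
\end{proof}

\section{Weakly $k$-Dense Families of Cycles}\label{sec:dense}

Until Section~\ref{sec:opt}, we let $\C$ and $k$ be as in Theorem~\ref{thm:main} and set
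\[m=k-2.\]
We fix a vertex $h$ and call its neighbors \emph{dominated}. To \emph{dominate} $v$ is to play the edge $hv$. In a $C_k$-free graph $G$, no $(m+1)$-path of $G-h$ has both ends dominated.

Away from $h$ we use the strategy of \cite{E}, which grows a tree of blocks, each with a dominating vertex. As in that paper, when the opponent joins two isolated vertices we dominate one of them and leave the other for later. The vertices left over are the source of the difficulty. Two of them may become the second and penultimate vertices of a $k$-path, and this can create a $C_{k+1}$ without creating a $C_k$.

We do not have enough moves to dominate all of these vertices. Instead, when two of them are dangerously placed, we join them to each other. This creates a small gadget in which a path can be rerouted to end at a dominated vertex. The rerouting works whatever edges are added later, so gadgets may accumulate. It uses rotations in the style of P\'osa \cite{P}, applied to paths that contain as many gadget edges as possible.

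\subsection{Tidy Graphs}

\begin{definition}
A \emph{gadget} is a subgraph of $G-h$, not necessarily induced, that consists of a cycle $K=c_0c_1\dots c_{L-1}$ of even length $L\ge4$, two further vertices $y,y'$, and the edges $c_0y$ and $c_{L-1}y'$. Its \emph{centers} are the adjacent vertices $z=c_0$ and $z'=c_{L-1}$, and all its other vertices must be dominated. It is \emph{full} if neither center is dominated.

A subgraph $X$ of $G-h$ is \emph{covered} if it comes with a collection of vertex-disjoint gadgets in $X$ such that every undominated vertex of $X$ is a center. The edges of these gadgets are the \emph{gadget edges}.
\end{definition}

A gadget is symmetric in its two centers. Whenever we call a center $z$, the symbols $K,c_i,z',y,y'$ refer to its gadget, labeled as above.

We will divide the non-isolated vertices other than $h$ into \emph{top} and \emph{lower} vertices. Each lower vertex is assigned a neighbor other than $h$ as its \emph{parent}. Two vertices are \emph{siblings} if they have the same parent or are both top vertices. Following \cite{E}, we call a vertex \emph{finished} if it starts an $m$-path whose other vertices are its siblings. We write $Q$ for the graph induced by the top vertices, and we call an undominated top vertex a \emph{defect}. A path has a \emph{tail} if it has at least two vertices and its last two vertices are dominated.

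\begin{definition}
A $\C$-free graph $G$, with such a division and choice of parents, is \emph{tidy} if it has the following properties.
\begin{description}
\item[\normalfont Property 1.] Following parents from any lower vertex leads to a top vertex. Each edge at a lower vertex joins two siblings or joins a child to its parent.

\item[\normalfont Property 2.] The graph $Q$ has no $(m+1)$-path, and each of its components is of one of two kinds.
\begin{itemize}
\item A \emph{settled} component is covered and has at most one full gadget. If it has one, then its only cycles are the cycles of its gadgets.
\item A \emph{loose} component is a tree with at least two vertices, no parents, and exactly one defect $z$. Moreover, $z$ is a leaf, or the tree has at least two vertices at distance $2$ from $z$, or the tree is a $4$-path.
\end{itemize}

\item[\normalfont Property 3.] Every parent is finished. Every top parent $u$ is dominated and satisfies at least one of the following:
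\begin{enumerate}
\item[(a)] $u$ starts an $m$-path in $Q$ that has a tail;
\item[(b)] no gadget contains both $u$ and a defect, and the component of $u$ in $Q$ has no full gadget.
\end{enumerate}

\item[\normalfont Property 4.] If a top vertex has a descendant $i\ge1$ generations below it, then it starts an $m$-path in $Q$ with at most $\max\{m-1-i,0\}$ defects.
\end{description}
\end{definition}

By Property 1, every cycle lies in $G[V(Q)\cup\{h\}]$ or is spanned by one parent and its children. The children of a vertex span no $(m+1)$-path, since $G$ is $C_k$-free, and $Q$ has none either. Hence \emph{a tidy graph has no cycle of length at least $k$}. For the same reason, dominating a top vertex is legal as long as Property 1 holds and $Q$ has no $(m+1)$-path. Dominating a defect of a tidy graph leaves it tidy; if the defect's component was loose, it becomes settled.

\subsection{Preliminary Work on Rerouting Paths}

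Call an induced subgraph $B$ of $X$ \emph{closed} if it contains every path of $X$ whose ends lie in $B$. Both $X$ itself and every connected union of blocks of $X$ are closed.

\begin{lemma}\label{lem:end}
Let $B$ be a closed subgraph of a covered graph $X$, and suppose that $u$ starts a $j$-path in $B$. Call such a path optimal if it has the largest possible number of gadget edges. Then one of the following holds.
\begin{enumerate}
\item[(i)] Some optimal path ends at a dominated vertex.
\item[(ii)] Some optimal path ends at a center $z$ and avoids $K-z$.
\item[(iii)] For some center $z$, one optimal path ends with $z'z$ and avoids $y'$, and another ends at $z$ and avoids $z'$.
\end{enumerate}
If $B=X$, then (i) or (ii) holds. If (ii) holds, then $u$ starts a $(j+3)$-path in $X$.
\end{lemma}

\begin{proof}
Suppose that (i) fails, and let $R=r_1\dots r_j$ be optimal. Then $z=r_j$ is a center. Define a \emph{run} for $R$ to be a path of gadget edges from $z$ to another vertex of $R$ that has no inner vertex on $R$ and is not the last edge of $R$. Every run lies in $B$.

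Consider a run of length $i$ ending at $r_b$. Together with $r_b\dots r_j$ it forms a cycle $Z$ of length greater than $i$. Add the run to $R$, and delete the first $i$ edges of $Z$ in the direction that starts with $r_br_{b+1}$. The result is again a $j$-path from $u$. By optimality all the deleted edges are gadget edges and the new path is optimal, so it ends at $z$ or $z'$. Its end is reached from $z$ by walking along $2i$ gadget edges of $Z$. The gadget is bipartite with $z$ and $z'$ on opposite sides, so this end is $z$. Hence $Z=K$ and $2i=L$. In other words, every run is one half of $K$, and if a run exists then $R$ ends with the other half.

If $R$ avoids $K-z$, then (ii) holds. Otherwise, following $K$ from $z$ in a direction that does not begin with the last edge of $R$ gives a run. Exchanging the two halves of $K$ then gives a second optimal path. Of these two paths, the one through $c_1$ avoids $z'$. It also avoids $y'$, since otherwise $zz'y'$ would be a run for it outside $K$. The other path therefore avoids $y'$ as well, and (iii) holds.

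If $B=X$ and (iii) holds, then replacing the final edge $z'z$ by $z'y'$ gives (i). In case (ii), the path extends around $K$ by at least three vertices.
\end{proof}

\begin{lemma}\label{lem:closure}
If a covered graph $X$ has a $j$-path with $j\ge4$, then it has one with both ends dominated.
\end{lemma}

\begin{proof}
Take a $j$-path with as many gadget edges as possible, and apply Lemma~\ref{lem:end} with $B=X$ to each end in turn. Either both ends become dominated, or we find a path $r_1\dots r_j$ with the same number of gadget edges that ends at a center $z$ and avoids $K-z$.

In the latter case, extend this path by $c_1$, by $c_1c_2$, or by $z'c_{L-2}c_{L-3}$, and delete its first one, two, or three vertices, respectively. This gives three $j$-paths that start at $r_2,r_3,r_4$ and end at dominated vertices. The third gains three gadget edges, so by maximality $r_1r_2,r_2r_3,r_3r_4$ are gadget edges. Thus $r_2,r_3,r_4$ lie in a single gadget, and one of them is dominated.
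\end{proof}

In the rest of this subsection $G$ is tidy and $t\in\{m-1,m\}$. To prevent children from being joined to other parts of the graph, we need paths of length exactly $t$ between top vertices. Say that distinct top vertices $u,w$ are \emph{$t$-linked} if $G[V(Q)\cup\{h\}]$ has a $u$--$w$ path of length $t$.

A \emph{$t$-pair} for $u,w$ consists of two disjoint paths in $Q$, starting at the \emph{roots} $u$ and $w$, with $t$ vertices in total. Either path may be a single vertex. If both last vertices are dominated, then joining them through $h$ shows that $u,w$ are $t$-linked.

Suppose that the last vertex $z$ of one path is adjacent to a vertex $a$ of the pair, where $a$ is neither the predecessor of $z$ nor the root of the other path. Let $a^*$ be the successor of $a$ if $a$ is on the same path as $z$, and its predecessor otherwise. To \emph{switch at $a$} is to add $za$ and delete $aa^*$. The result is a $t$-pair in which $a^*$ replaces $z$ as a last vertex and the other last vertex is unchanged.

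\begin{lemma}\label{lem:pair}
Let $u,w$ lie in the same settled component. If one path of some $t$-pair for $u,w$ has a tail, then $u,w$ are $t$-linked.
\end{lemma}

\begin{proof}
Suppose not. Choose a $t$-pair $\{A,P\}$ in which $P$ has a tail, with as many gadget edges as possible. Then $A$ ends at a defect $z$. Let $v$ be the root of $P$.

Let $a$ be a dominated vertex among $y,c_1,z'$. It lies on the pair, since otherwise we could append it to $A$ and delete the last vertex of $P$, making both last vertices dominated. Suppose that $a$ is neither $v$ nor the predecessor of $z$, and switch at $a$. The vertex $a^*$ must be a defect, so the tail survives. Also $aa^*$ is not a gadget edge, because $z$ is the only defect joined to $a$ by a gadget edge. This contradicts the choice of the pair.

It follows that $y$ and $c_1$ are $v$ and the predecessor of $z$, in some order, and that the gadget is full. Joining $A$ to $P$ by the edge $zv$ gives a $t$-path $R$. By Property 2, $R$ cannot leave the gadget and return to it. So it meets $K$ exactly in a subpath $c_0c_1\dots c_s$, and it contains $y'$ only if $s=L-1$. We have $2s\ge L$, since otherwise going around the other side of $K$ would give a path with at least $t+2>m$ vertices.

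Suppose that $v=y$, so that $A$ ends with $c_s\dots c_1c_0$. Replace this segment by $c_sc_{s+1}\dots c_{2s}$, with indices modulo $L$. If $2s>L$, the new last vertex is dominated. If $2s=L$, the path now ends with $z'z$, and we replace $z$ by $y'$. In both cases we get a $t$-pair with both last vertices dominated.

Suppose that $v=c_1$, so that $P$ begins with $c_1\dots c_s$. Form one path by following $A$, then $c_{L-1}c_{L-2}\dots c_s$, then the rest of $P$. If $2s>L$, this path and $c_1\dots c_{2s-L}$ form a $t$-pair with both last vertices dominated. If $2s=L$, this path and the single vertex $c_1$ have $t+1$ vertices in total. Here $P$ does not end at $c_s$, since otherwise $c_{s+1}\dots c_{L-1}y'$ would extend $R$ by at least two vertices. So the new path keeps the tail of $P$, and we delete its last vertex. In every case $u,w$ are $t$-linked, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tail}
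Let $u$ be a dominated vertex that starts an $m$-path $R$ in a settled component $X$, and let $B$ be the union of the blocks of $X$ containing an edge of $R$. Let $w\ne u$ be a top vertex, dominated if $t=m-1$. If $w\notin B$ or $R$ has a tail, then $u,w$ are $t$-linked.
\end{lemma}

\begin{proof}
First let $w\notin B$. If $w$ is dominated, let $W$ be the one-vertex path $w$. Otherwise let $W=ww'$, where $w'$ is a dominated neighbor of $w$ outside $B$. Such a neighbor exists: every defect has a dominated neighbor in its own component, and a defect of $X$ has two, which cannot both lie in the closed subgraph $B$.

Apply Lemma~\ref{lem:end} in $B$ with $j=t-|W|\ge m-2$. Outcome (ii) would give an $(m+1)$-path. In outcome (i), the path and $W$ form a $t$-pair with both last vertices dominated. In outcome (iii) with $y'\notin W$, the same holds after replacing $z'z$ by $z'y'$. If $y'\in W$, then $y'$ is the last vertex of $W$. We follow the optimal path that avoids $z'$, then $z'$, then $W$ backwards, and obtain a $u$--$w$ path of length $t$.

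Now let $w\in B$, and suppose that $R=r_1\dots r_m$ has a tail. Let $w=r_i$. If $i=m$, then $R$ has length $m-1$ and $r_1\dots r_{m-1}hw$ has length $m$. If $i<m$, then $r_1\dots r_{i-1}$ and $r_i\dots r_m$ form an $m$-pair to which Lemma~\ref{lem:pair} applies. For $t=m-1$ and $i\ge3$, delete $r_{i-1}$ before applying it. For $t=m-1$ and $i=2$, deleting $r_m$ leaves both last vertices dominated.

Finally, let $w\in B-R$. By $2$-connectivity, $w$ is an inner vertex of a path from $r_a$ to $r_b$, with $a<b$, that is otherwise disjoint from $R$. As $R$ cannot be extended, $a\ge2$ and $b\le m-1$. Let $P$ follow this path from $w$ to $r_b$ and then follow $R$ to $r_m$. Then $P$ has a tail. It has at most $m-2$ vertices, because it is the final part of a path that begins with $r_1\dots r_a$. So $P$ and a nonempty initial segment of $r_1\dots r_{b-1}$ form a $t$-pair, and Lemma~\ref{lem:pair} applies.
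\end{proof}

\begin{lemma}\label{lem:linked}
A top parent $u$ is $m$-linked to every other top vertex and $(m-1)$-linked to every other dominated top vertex.
\end{lemma}

\begin{proof}
Suppose that this fails for $w$ and $t$. By Lemma~\ref{lem:tail}, $w$ lies in the component $X$ of $u$, and $u$ starts no $m$-path with a tail. So Property 3(b) holds. For each defect $z$ of $X$, consider the \emph{spider} formed by the three legs $zy$, $zc_1c_2$, and $zz'y'$. These spiders are disjoint, they avoid $u$, and their vertices other than the defects are dominated.

A $t$-pair for $u,w$ exists. Indeed, take an $m$-path from $u$, split it just before $w$ or add $w$ as a separate path, and delete last vertices as needed. Call a $t$-pair \emph{best} if it has as many spider edges as possible. If a path of a best pair ends at a defect $z$, and $za$ is a spider edge, then we have two operations.
\begin{itemize}
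\item If a switch at $a$ is possible, it must delete a spider edge. It gives a best pair in which $a^*$ is dominated.
\item If $a$ is not on the pair and the other path has an edge, we may append $a$ and delete the last vertex of the other path. This \emph{shift} also gives a best pair.
\end{itemize}

Write $P_u,P_w$ for the two paths. If both end at defects, then $P_u$ has an edge. One of the three spider neighbors of the last vertex of $P_w$ then allows a switch or a shift. Hence some best pair has exactly one defect $z$ among its last vertices. In such a pair no switch at a spider neighbor of $z$ is possible, so one of these neighbors is off the pair. If $z\in P_u$ and $P_w$ has an edge, we shift. We may therefore assume that $z\in P_w$, or that $z\in P_u$ and $P_w$ is the single vertex $w$.

Choose a leg $za_1a_2$ such that $a_1$ is not the predecessor of $z$, and let $v$ be the root of the path that does not contain $z$. Then $a_1=v$ or $a_1$ is off the pair. In the latter case, $a_2=v$ or $a_2$ is off the pair as well. Otherwise we could append $a_1$ and switch at $a_2$, which adds two spider edges and deletes none. Deleting a last vertex would then give a $t$-pair with more spider edges.

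Suppose that $z\in P_w$. Then $v=u$ lies in no spider, so $a_1,a_2$ are off the pair, and $P_wa_1a_2$ has a tail. If $|P_u|\ge3$, we delete its last two vertices and apply Lemma~\ref{lem:pair}. If $|P_u|=2$, then $u$ and $P_wa_1$ form a $t$-pair with both last vertices dominated. If $|P_u|=1$, then $P_wa_1a_2$ is a $(t+1)$-path. Hence $t=m-1$, $w$ is dominated, and Lemma~\ref{lem:tail} applies with $u$ and $w$ exchanged. Each case is a contradiction.

So $z\in P_u=r_1\dots r_{t-1}$ and $v=w$. If $P_u$ avoids $a_2$, then $P_ua_1a_2$ is a path from $u$ with a tail and at least $m$ vertices, which is impossible. Thus $a_2=r_b$ for some $b\ge2$, and so $a_1=w$. But then $r_1\dots r_{b-1}$ and $wr_b\dots r_{t-1}$ form a $t$-pair with one more spider edge, a final contradiction.
\end{proof}

We can now bring in the gap condition. The argument with intervals of path lengths follows \cite[Lemma 3.6]{E}, and Property 4 supplies the one additional length that is needed at a defect.

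\begin{lemma}\label{lem:illegal}
If a legal move joins two non-isolated vertices, at least one of them lower, then they are siblings.
\end{lemma}

\begin{proof}
Suppose that $xx'$ is a counterexample, where $x$ is lower and at least as many generations below $Q$ as $x'$. For a contradiction, it suffices to find an $x$--$x'$ path of length $m+1$, or to find, for some $s\ge3$, such paths of all lengths in
\begin{equation}\label{eq:int}
[\,s+1,\ (s-2)m+2\,].
\end{equation}
An \emph{ascent} goes from a lower vertex to its parent, or from a top vertex to $h$, using only siblings as inner vertices. By Lemma~\ref{lem:fan}, an ascent from a lower parent can have any length in $[1,m]$. By Lemma~\ref{lem:end}, an ascent from a top parent can have length $1$ or $m$. Ascents from $x$ and $x'$ themselves will be single edges.

Suppose that $x'$ is reached from $x$ by $i\ge2$ ascents. If $i=2$, we obtain length $m+1$. If $i\ge3$, we obtain all lengths in $[i,(i-1)m+1]$, which contains \eqref{eq:int} for $s=i$.

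Otherwise $x$ and $x'$ lead by $i$ and $j$ ascents to distinct siblings $u$ and $w$, where $i\ge j\ge0$ and $i\ge1$. By Lemma~\ref{lem:fan} or Lemma~\ref{lem:linked}, there is a $u$--$w$ path of length $m$, and one of length $m-1$ if $j\ge1$. These paths avoid the descendants of $u$ and $w$. This gives length $m+1$ when $i=1$.

So let $i\ge2$. One of the ascents now takes all lengths in $[1,m]$. If $w$ is not a defect, there is also a $u$--$w$ path of length $2$, through their common parent or $h$. For $j\ge1$ we obtain all lengths in $[i+j+2,(i+j-1)m+2]$ and take $s=i+j+1$. For $j=0$ we obtain $[i+2,im+1]$ and take $s=i+1$.

If $w$ is a defect, then $j=0$ and $w$ has a dominated neighbor $w'\ne u$. Using the path $uhw'w$, we obtain all lengths in $[i+3,im+1]$. This includes $m+1$ if $i\le m-2$. If $i\ge m-1$, then by Property 4 the vertex $u$ starts an $m$-path in $Q$ without defects. Lemma~\ref{lem:fan} gives a $u$--$w'$ path of length $m$ that avoids $w$. So length $im+2$ occurs as well, and we take $s=i+2$.
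\end{proof}

The last lemma handles moves inside $Q$. It is the only place where the values $k=6$ and $k=8$ are special.

\begin{lemma}\label{lem:merge}
Let $x_1x_2$ be a legal move between top vertices, and let $Y$ be the component of $Q+x_1x_2$ containing it. Let $Y^-$ be obtained from $Y$ by deleting its defects of degree $1$. Then $Y^-$ has no $(m+1)$-path.
\end{lemma}

\begin{proof}
If neither endpoint lies in a loose component, then $Y$ is covered and Lemma~\ref{lem:closure} applies.

Suppose that both lie in the same loose component, with defect $z$. An $(m+1)$-path in $Y^-$ must have $z$ as an end, and then $z$ has a neighbor $a$ other than its neighbor along the path. If $a$ is on the path, we switch at $a$. If not, we append $a$ and delete the opposite end. Either way both ends become dominated, which gives a $C_k$.

In the remaining case $x_1x_2$ is a bridge of $Y^-$ between parts $X_1\ni x_1$ and $X_2\ni x_2$, and we may assume that $X_2$ comes from a loose component. Let $\lambda_i\le m$ be the largest number of vertices on a path from $x_i$ in $X_i$. Call $j\in[1,\lambda_i]$ a \emph{hole} of $X_i$ if no $j$-path from $x_i$ in $X_i$ ends at a dominated vertex.

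If $X_i$ is settled, its holes are at most $\lambda_i-3$ by Lemma~\ref{lem:end}. If $X_i$ comes from a loose component, then $j$ is a hole only when the defect is the unique vertex at distance $j-1$ from $x_i$. So there is at most one hole. It is not $\lambda_i$, since the defect would then have degree $1$ in $Y$.

Suppose that $d=\lambda_1+\lambda_2-(m+1)\ge0$. As there is no $C_k$, whenever $j_i\in[1,\lambda_i]$ and $j_1+j_2=m+1$, some $j_i$ is a hole of $X_i$. The choice $(\lambda_1,\lambda_2-d)$ shows that $\lambda_2-d$ is the hole of $X_2$, so $d\ge1$. The choice $(\lambda_1-1,\lambda_2-d+1)$ then shows that $\lambda_1-1$ is a hole of $X_1$. Hence $X_1$ is also loose, and by symmetry its hole is $\lambda_1-d$. Thus $d=1$ and $\lambda_1+\lambda_2=k$.

Root the tree $X_i$ at $x_i$. Its defect $z_i$ is alone on the penultimate level, so at most one vertex is at distance $2$ from $z_i$, namely the one two levels above it. By the definition of a loose component, either $z_i=x_i$ is a leaf and $\lambda_i=2$, or $X_i$ is a $4$-path and $\lambda_i=4$. Therefore $k\in\{6,8\}$. The two longest paths form a $C_{k+1}$ together with $h$, and for these values of $k$ that cycle is forbidden.
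\end{proof}

\subsection{Main Results for Weakly $k$-Dense Families}

\begin{proposition}\label{prop:strategy}
Either player can play so that the graph is tidy after each of their moves and at the end of the game.
\end{proposition}

\begin{proof}
The empty graph is tidy. In any tidy graph that is not saturated we have a \emph{spare move} that keeps it tidy. If there is a defect, we dominate it. Failing that, if some vertex other than $h$ is isolated, we dominate it and make it a top vertex. Otherwise we make any legal move. By Lemma~\ref{lem:illegal} it joins two siblings, and since there are no defects, all four properties persist.

Now suppose that the opponent plays $uv$ in a tidy graph. We show that the result is tidy or can be made tidy by one legal move. Whenever no repair is needed below, we make a spare move unless the game is over. If $h\in\{u,v\}$, or if $u,v$ are lower siblings, no repair is needed. By Lemma~\ref{lem:illegal}, the following cases remain.

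\medskip\noindent\textbf{Case 1:} $u$ and $v$ were both isolated. We dominate $u$. The edge $uv$ is a new loose component.

\medskip\noindent\textbf{Case 2:} $v$ was isolated and $u$ was not.

\underline{Case 2a:} $u$ is lower. If $u$ is not finished, we join $v$ to the parent of $u$ and make it a sibling of $u$. This is legal because these siblings still span no $(m+1)$-path. If $u$ is finished, we make $v$ a child of $u$. Only Property 4 can fail, at the top ancestor of $u$, and dominating one defect on its $m$-path restores it.

\underline{Case 2b:} $u$ lies in a settled component $X$. If $u$ is not finished, we add $v$ to $X$ and dominate it. Otherwise we make $v$ a child of $u$. By Lemma~\ref{lem:end}, some $m$-path from $u$ in $X$ ends at a dominated vertex. If $u$ is dominated, we dominate the penultimate vertex of this path if necessary, which gives Property 3(a).

Suppose instead that $u$ is a defect. As an end of a longest path, $u$ is not a cut vertex of $X$. So the pendant edge of its gadget at $u$ lies on a cycle of $X$, and by Property 2 there is no full gadget in $X$. We dominate $u$, after which its gadget has no defect, and Property 3(b) holds. Whether or not $u$ was a defect, both ends of the $m$-path are now dominated, so Property 4 holds for the new child.

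\underline{Case 2c:} $u$ lies in a loose component. We dominate the defect of this component. If $u$ is finished, the component is now settled without defects, and we make $v$ a child of $u$. Otherwise we make $v$ a top vertex, and the component is loose with the leaf $v$ as its defect.

\medskip\noindent\textbf{Case 3:} $u$ and $v$ are top vertices. Let $Y$ and $Y^-$ be as in Lemma~\ref{lem:merge}, so that $Y^-$ has no $(m+1)$-path.

\underline{Case 3a:} The edge meets no loose component. Then $Y=Y^-$ is covered. If it has a full gadget, we dominate a center of one. Another full gadget remains only if $uv$ joined two different components that each had one. In that case all cycles of $Y$ are gadget cycles, and no parent in $Y$ relies on Property 3(b). So the graph is tidy.

\underline{Case 3b:} The edge meets exactly one loose component, with defect $z$. If $z$ has degree at least $2$, we dominate it. Then $Y$ is settled, since it either has no defects or is a settled component with a tree attached by a bridge. If $z$ has degree $1$, then deleting its edge leaves a tidy graph in which $Y-z$ is settled. We respond as in Case 2b, as though that edge had just been played.

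\underline{Case 3c:} The edge joins two loose components $T_1,T_2$, with defects $z_1,z_2$. Then $Y$ is a tree.

Suppose first that one defect, say $z_1$, is a leaf of $Y$. If $Y-z_1$ has no $(m+1)$-path, we dominate $z_2$ and treat $z_1$ as we treated $v$ in Case 2c. Otherwise $z_2$ is also a leaf, and its neighbor starts an $m$-path in the defect-free tree $Y^-$. We make $z_2$ a child of that neighbor and treat $z_1$ as we treated $v$ in Case 2b.

Suppose now that neither defect is a leaf, so that $Y=Y^-$. If one defect has at least two vertices at distance $2$ in $Y$, we dominate the other, and $Y$ is loose.

Otherwise consider each $T_i$. If $z_i$ was a leaf of $T_i$, it is an endpoint of $uv$. The other tree then supplies a vertex at distance $2$ from $z_i$, so $T_i$ supplies none and is a single edge. If $z_i$ was not a leaf, then $T_i$ is a $4$-path and already supplies such a vertex. So $uv$ meets $T_i$ at the end farther from $z_i$.

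Hence $Y$ is a path on $4$, $6$, or $8$ vertices, and its defects are its second and penultimate vertices. If $|Y|=4$, we dominate one defect and obtain a loose component. If $|Y|\in\{6,8\}$, we play $z_1z_2$. This is legal because $|Y|\le m$, and it turns $Y$ into a settled component consisting of one full gadget.

\medskip
In particular, if the opponent's move ends the game, then no repair was needed and the final graph is tidy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:strategy}, either player can make the final graph tidy. It then has no cycle of length at least $k$, and Theorem~\ref{thm:EG} gives the bound.
\end{proof}

\subsection{Near Optimality of the Gap Condition}\label{sec:opt}

A weakly $k$-dense family has a length in $[\ell+1,(k-2)(\ell-3)+3]$ for every $\ell\ge k$. It was shown in \cite[Proposition 3.13]{E} that long cycles can be forced if $\C$ misses an interval that is longer by about $2k^2$. An excess of $3k-8$ is already enough.

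\begin{proposition}\label{prop:opt}
Let $\ell\ge k\ge3$, and let $\C$ be a family of cycles with no length in $[\ell+1,(k-2)\ell+1]$. For large $n$, either player can force a cycle of length at least $k$.
\end{proposition}

\begin{proof}
In a graph with no such cycle, a path $P$ whose ends are at distance $d$ has length at most $(k-2)d$. Indeed, the vertices of a shortest path between its ends cut $P$ into at most $d$ pieces. Each piece is a single edge or forms a cycle with part of the shortest path.

The player extends a path by isolated vertices until it has length $(k-2)\ell$. If there is still no cycle of length at least $k$ on their next turn, then some two vertices are at distance exactly $\ell$. Joining them creates only cycles with lengths in $[\ell+1,(k-2)\ell+1]$, so it is legal.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

Theorem~\ref{thm:main} keeps the hypothesis $C_{k+1}\in\C$ for two even values of $k$. For these, the opponent can create a $C_{k+1}$ with the very move that would lead us to form a gadget.

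\begin{problem}
Does the bound in Theorem~\ref{thm:main} hold for all weakly $6$-dense and weakly $8$-dense families?
\end{problem}

By Proposition~\ref{prop:opt}, a strategy that prevents all cycles of length at least $k$ cannot handle lengths that grow with a fixed ratio larger than $k-2$. We do not know whether the game saturation number stays linear beyond this point.

\begin{problem}
Let $\C$ be an infinite family of cycles with lengths $4\le\ell_1<\ell_2<\cdots$ such that $\ell_{i+1}/\ell_i$ is bounded. Is $\sat_g(n,\C)=O(n)$?
\end{problem}

Our results do not decide whether some finite family of cycles has linear game saturation number \cite[Problem 4.3]{E}.

\end{document}
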